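\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xn}{\mathcal{L}_n}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Stable lattices and commuting projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Shapira and Weiss
that the closure of each diagonal orbit of unimodular lattices
contains a stable lattice. Earlier proofs rest on topological covering
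theorems. Ours uses instead the fact that a space of commuting real
symmetric $n\times n$ matrices has dimension at most $n$. With the
implicit function theorem, it also yields Solan's refinement that the
orbit itself contains a stable lattice.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 2$ and put $G=\SL_n(\R)$. We identify $\Xn=G/\SL_n(\Z)$ with
the set of lattices of covolume one in $\R^n$, and write $A$ for the
group of diagonal matrices in $G$ with positive diagonal entries. This
note gives a simple proof of a theorem about the orbits of $A$ in $\Xn$.

One says that $x\in\Xn$ is \emph{stable} if no subgroup of $x$ has
covolume less than $1$ in its linear span. The notion, also known as
semistability, goes back to Harder and Narasimhan \cite{HN} and Stuhler
\cite{St}; see also Grayson \cite{Gr}. The following is the main theorem
of Shapira and Weiss \cite{SW}.

\begin{theorem}\label{thm: main}
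Let $x\in\Xn$. Then some lattice in $\overline{Ax}$ is stable.
\end{theorem}

Shapira and Weiss used it to prove Ramharter's conjecture on the
Mordell constant, and to show that Minkowski's conjecture on products
of linear forms follows from a bound on the covering radius of stable
lattices. Their proof passes to bounded orbits by a theorem of Birch
and Swinnerton-Dyer \cite{BS}, and then constructs an open cover of $A$
to which McMullen's covering theorem \cite[Theorem 5.1]{Mc} applies.
Solan \cite{So} later showed that the orbit $Ax$ itself contains a
stable lattice, and also a well-rounded one. His argument treats all
orbits at once, by means of a stronger covering theorem. Both covering
theorems are proved with \v{C}ech--de Rham double complexes.

The proof given here is variational. We choose a lattice in
$\overline{Ax}$ which is as close to stable as possible, and show by
linear algebra that if it were not stable, an element of $A$ close to
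the identity would improve it. There is no cover, no induction on $n$,
and no distinction between bounded and unbounded orbits. Beyond linear
algebra and calculus, the only result we quote is Mahler's compactness
criterion.

Theorem \ref{thm: main} is proved in \S\S\ref{sec: extremal}--\ref{sec:
count}. In \S\ref{sec: orbit}, one further step gives the following
stronger statement.

\begin{theorem}\label{thm: orbit}
For each compact $K\subset\Xn$ there is a compact $B\subset A$ such
that $Bx$ contains a stable lattice for every $x\in K$.
\end{theorem}

When $K$ is a point, this is Solan's theorem on stable lattices. Our
method relies on properties of Euclidean covolumes, and we do not
recover the results of \cite{Mc,So} on well-rounded lattices.

\subsection{Acknowledgements}
The function $\alpha$ below, and its elementary properties, appear in
\cite{SW}. The inequality in Lemma \ref{lem: submodular}, and its
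consequence that minimal subgroups are closed under sums, are due to
Stuhler \cite[Proposition 2]{St} and Grayson \cite[Theorem 1.12]{Gr};
the equality case is that of the classical Hadamard--Fischer
inequality. Lemma \ref{lem: convex} expresses the standard convexity
along $A$ of norms on exterior powers, which is also used in
\cite{So}. We include proofs of these facts. The idea of perturbing an
extremal lattice while tracking where its minimum is attained comes
from the theory of extreme forms of Korkine, Zolotarev and Voronoi
\cite{Vo}; see Bavard \cite{Ba} for a general version. The use of a
maximal chain in \S\ref{sec: orbit} is the `uncrossing' device of
submodular optimization, and serves as a local version of
\cite[Lemma 2.1]{SW}. To our knowledge, the dimension count of
\S\ref{sec: count} and its application to these theorems are new.

\section{Orbit closures and extremal lattices}\label{sec: extremal}

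For a discrete subgroup $\Lambda\subset\R^n$, let $r(\Lambda)$ be its
rank, $|\Lambda|$ its covolume in $\spa\Lambda$, and $P_\Lambda$ the
orthogonal projection onto $\spa\Lambda$. By convention $|\{0\}|=1$.
For $x\in\Xn$ set
\[
\alpha(x)=\min\left\{|\Lambda|^{1/r(\Lambda)}:
\{0\}\ne\Lambda\subset x\right\},
\]
and let $\Min(x)$ be the set of nonzero subgroups attaining the
minimum. We call these the \emph{minimal} subgroups. Since $|x|=1$, we
have $\alpha(x)\le1$, with equality exactly when $x$ is stable.

A lattice has only finitely many subgroups of covolume below a given
bound. Indeed, if $v_1,\dots,v_k$ is a basis of $\Lambda\subset x$,
then $v_1\wedge\dots\wedge v_k$ has norm $|\Lambda|$, lies in the
discrete group $\bigwedge^k x$, and determines both $\spa\Lambda$ and
the index of $\Lambda$ in $x\cap\spa\Lambda$. Thus the minimum exists
and $\Min(x)$ is finite. A minimal subgroup is \emph{primitive}, that
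is, $\Lambda=x\cap\spa\Lambda$, as otherwise the latter group would
have the same rank and smaller covolume.

The plan of the proof is as follows. For a diagonal matrix $t$, the
first-order effect of $e^t$ on $\log|\Lambda|$ is $\tr(tP_\Lambda)$. We
want to find, at a maximum of $\alpha$ which is not stable, a traceless
$t$ making this positive for all minimal $\Lambda$. Two commutation
properties make this possible. The projections onto minimal subgroups
commute with each other. Moreover, at a suitably chosen maximum, they
commute with every traceless $t$ whose first-order effects all vanish.
This bounds the dimension of the space of such $t$, and leaves enough
other directions to increase $\alpha$.

\subsection{Choosing a lattice in the orbit closure}
For $g\in G$ and $\Lambda\ne\{0\}$ we have, in the operator norm,
\begin{equation}\label{eq: distortion}
\|g^{-1}\|^{-1}\,|\Lambda|^{1/r(\Lambda)}\le
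|g\Lambda|^{1/r(\Lambda)}\le\|g\|\,|\Lambda|^{1/r(\Lambda)},
\end{equation}
so $\alpha$ is continuous. By the finiteness just noted, for each $x$
there is $c>1$ such that $|\Lambda|^{1/r(\Lambda)}\ge c\,\alpha(x)$ for
all nonzero $\Lambda\subset x$ outside $\Min(x)$. By \eqref{eq:
distortion}, such a subgroup cannot become minimal in $gx$ when
$\|g\|\,\|g^{-1}\|<c$. Hence
\begin{equation}\label{eq: local}
\Min(gx)\subset g\Min(x)\quad\text{for all $g\in G$ close enough to $I$.}
\end{equation}

Mahler's criterion \cite{Ma} states that for each $\varepsilon>0$, the
lattices in $\Xn$ with no nonzero vector shorter than $\varepsilon$
form a compact set. This set contains the closed set
$\{\alpha\ge\varepsilon\}$, which is therefore compact. It follows that
$\alpha$ attains a maximum on $\overline{Ax}$, whether or not the orbit
is bounded. So there is $y\in\overline{Ax}$ such that
\begin{enumerate}
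\item[(E1)] $\alpha(y)$ is the maximum of $\alpha$ on $\overline{Ax}$;
\item[(E2)] subject to (E1), the cardinality of $\Min(y)$ is as small
as possible.
\end{enumerate}
We call such a lattice \emph{extremal} in $\overline{Ax}$. We will show
that it is stable.

\subsection{Two inequalities for covolumes}

\begin{lemma}\label{lem: submodular}
Let $\Lambda,\Lambda'$ be primitive subgroups of a lattice. Then
\[
|\Lambda+\Lambda'|\,|\Lambda\cap\Lambda'|\le|\Lambda|\,|\Lambda'|.
\]
If equality holds, then $P_\Lambda$ and $P_{\Lambda'}$ commute.
\end{lemma}

\begin{proof}
The group $\Delta=\Lambda\cap\Lambda'$ is primitive, so some vectors
$w_1,\dots,w_q$ complete a basis of $\Delta$ to a basis of $\Lambda'$.
As $\Lambda'/\Delta\cong(\Lambda+\Lambda')/\Lambda$, they also complete
a basis of $\Lambda$ to a basis of $\Lambda+\Lambda'$. Let $W$ be the
orthogonal complement of $\spa\Delta$ in $\spa\Lambda'$. The vectors
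$(I-P_\Delta)w_j$ span a parallelepiped in $W$ of volume
$|\Lambda'|/|\Delta|$. Its image under $I-P_\Lambda$ is spanned by the
vectors $(I-P_\Lambda)w_j$, and has volume
$|\Lambda+\Lambda'|/|\Lambda|$. The inequality follows, since the
singular values of $(I-P_\Lambda)|_W$ are at most $1$.

In case of equality they all equal $1$, which means that
$W\perp\Lambda$. Then $P_\Lambda P_{\Lambda'}=P_\Delta$, and
transposing gives $P_{\Lambda'}P_\Lambda=P_\Delta$.
\end{proof}

\begin{corollary}\label{cor: commute}
If $\Lambda,\Lambda'\in\Min(x)$, then $P_\Lambda$ and $P_{\Lambda'}$
commute, $\Lambda+\Lambda'$ is minimal, and $\Lambda\cap\Lambda'$ is
minimal or zero.
\end{corollary}

\begin{proof}
With $\alpha=\alpha(x)$, we have
\[
\alpha^{r(\Lambda+\Lambda')}\,\alpha^{r(\Lambda\cap\Lambda')}
\le|\Lambda+\Lambda'|\,|\Lambda\cap\Lambda'|
\le|\Lambda|\,|\Lambda'|=\alpha^{r(\Lambda)+r(\Lambda')}.
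\]
The two ends agree, so both inequalities are equalities.
\end{proof}

We give the real symmetric $n\times n$ matrices the inner product
$\langle S,T\rangle=\tr(ST)$, and write $\cD$ for the $n$-dimensional
subspace of diagonal matrices. For $t\in\cD$, we have $e^t\in A$ if and
only if $\langle t,I\rangle=0$.

\begin{lemma}\label{lem: convex}
Let $\Lambda\subset\R^n$ be a nonzero discrete subgroup and let
$t\in\cD$. Then
\[
|e^t\Lambda|\ge e^{\langle t,P_\Lambda\rangle}\,|\Lambda|.
\]
If equality holds, then $t$ and $P_\Lambda$ commute.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_k$ be an orthonormal basis of $\spa\Lambda$. Expand
the unit vector $\omega=u_1\wedge\dots\wedge u_k$ as
$\sum_J\omega_J\mathbf{e}_J$ in the standard orthonormal basis of
$\bigwedge^k\R^n$, indexed by the $k$-element subsets of
$\{1,\dots,n\}$. Write $t=\diag(t_1,\dots,t_n)$ and
$t_J=\sum_{j\in J}t_j$. Differentiating the identity
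\[
\sum_J\omega_J^2\,e^{st_J}=(e^{st}\omega)\cdot\omega
=\det\big((e^{st}u_i)\cdot u_j\big)_{i,j}
\]
at $s=0$ gives
$\sum_J\omega_J^2\,t_J=\sum_i(tu_i)\cdot u_i=\langle t,P_\Lambda\rangle$.
Since $\sum_J\omega_J^2=1$, convexity of the exponential yields
\[
\frac{|e^t\Lambda|^2}{|\Lambda|^2}=\|e^t\omega\|^2
=\sum_J\omega_J^2\,e^{2t_J}\ge e^{2\langle t,P_\Lambda\rangle}.
\]
In case of equality, $t_J$ takes the same value for all $J$ with
$\omega_J\ne0$. Then $e^{st}\omega\in\R\omega$ for all $s$, so every
$e^{st}$, and hence $t$, preserves $\spa\Lambda$. Being symmetric, $t$
commutes with $P_\Lambda$.
\end{proof}

\subsection{The span of the projections}
Let $y$ be extremal in $\overline{Ax}$, put
\[
\cP=\spa\big(\{I\}\cup\{P_\Lambda:\Lambda\in\Min(y)\}\big),
\]
and let $\pi:\cD\to\cP$ be the restriction to $\cD$ of the orthogonal
projection onto $\cP$. Thus $\langle t,Q\rangle=\langle\pi(t),Q\rangle$
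for all $t\in\cD$ and $Q\in\cP$.

\begin{theorem}\label{thm: onto}
The map $\pi:\cD\to\cP$ is surjective.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm: main}, given Theorem
\ref{thm: onto}]
Let $M$ be the sum of all the minimal subgroups of $y$. By Corollary
\ref{cor: commute}, $M$ is minimal. If $r(M)=n$, then $M=y$ by
primitivity, so $\alpha(y)=1$ and $y$ is stable.

Suppose that $r(M)<n$. Choose $t\in\cD$ with $\pi(t)=nP_M-r(M)I$. Then
$\langle t,I\rangle=0$, and since each $\Lambda\in\Min(y)$ lies in $M$,
\[
\langle t,P_\Lambda\rangle=\big(n-r(M)\big)\,r(\Lambda)>0.
\]
By Lemma \ref{lem: convex}, for $s>0$ the element $e^{st}\in A$
strictly increases the covolume of every minimal subgroup of $y$. For
small $s>0$, \eqref{eq: local} now gives $\alpha(e^{st}y)>\alpha(y)$,
contrary to (E1).
\end{proof}

\section{Commuting symmetric matrices}\label{sec: count}

It remains to prove Theorem \ref{thm: onto}. This is where (E2) and the
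two commutation properties are used.

\begin{proof}[Proof of Theorem \ref{thm: onto}]
Let $t\in\ker\pi$, so that $t$ is orthogonal to $I$ and to $P_\Lambda$
for each $\Lambda\in\Min(y)$. Let $a=e^{st}\in A$, with $s>0$ small. By
\eqref{eq: local} and Lemma \ref{lem: convex},
\[
\Min(ay)\subset a\Min(y),\qquad
|a\Lambda|\ge|\Lambda|\quad\text{for all }\Lambda\in\Min(y).
\]
Hence $\alpha(ay)\ge\alpha(y)$. By (E1) we get $\alpha(ay)=\alpha(y)$,
and then by (E2), $\Min(ay)=a\Min(y)$. Thus $|a\Lambda|=|\Lambda|$ for
every $\Lambda\in\Min(y)$, and the equality case of Lemma \ref{lem:
convex} shows that $t$ commutes with all of $\cP$.

The elements of $\cP$ commute with each other by Corollary \ref{cor:
commute}, and those of $\ker\pi$ do because they are diagonal.
Therefore the orthogonal direct sum $\ker\pi\oplus\cP$ consists of
commuting symmetric matrices. These can be diagonalized simultaneously,
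so
\[
\dim\ker\pi+\dim\cP\le n.
\]
Consequently $\dim\pi(\cD)=n-\dim\ker\pi\ge\dim\cP$, and $\pi$ is
surjective.
\end{proof}

The proof of Theorem \ref{thm: main} is now complete.

\section{From the orbit closure to the orbit}\label{sec: orbit}

The surjectivity of $\pi$ also lets us correct any lattice near an
extremal one to a stable lattice, using an element of $A$ close to the
identity.

\begin{proof}[Proof of Theorem \ref{thm: orbit}]
Let $x\in K$ and let $y$ be extremal in $\overline{Ax}$. We have seen
that $y$ is stable. So the set $\cM$ of subgroups of $y$ of covolume
$1$ consists of $\{0\}$ and the minimal subgroups, and by Corollary
\ref{cor: commute} it is closed under sums and intersections. Fix a
maximal chain
\[
\{0\}=\Lambda_0\subsetneq\Lambda_1\subsetneq\dots\subsetneq\Lambda_m=y
\]
in $\cM$.

We claim that if $h\in G$ is close enough to $I$ and $|h\Lambda_i|=1$
for all $i$, then $hy$ is stable. By \eqref{eq: local}, it is enough to
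show that $|h\Lambda|\ge1$ for all $\Lambda\in\cM$. We use induction on
the least $i$ with $\Lambda\subset\Lambda_i$, the case $i=0$ being
trivial. If $i>0$, then $\Lambda+\Lambda_{i-1}=\Lambda_i$ by maximality
of the chain. Lemma \ref{lem: submodular} and the induction hypothesis
give
\[
|h\Lambda|=|h\Lambda|\,|h\Lambda_{i-1}|
\ge|h\Lambda_i|\,|h(\Lambda\cap\Lambda_{i-1})|\ge1,
\]
which proves the claim.

Now consider the smooth map
\[
\Phi:\cD\times G\to\R^m,\qquad
\Phi(t,g)=\big(\log|e^tg\Lambda_i|\big)_{i=1}^m,
\]
which vanishes at $(0,I)$. By Lemma \ref{lem: convex}, the function
$\log|e^t\Lambda_i|-\langle t,P_{\Lambda_i}\rangle$ has a minimum at
$t=0$. So the derivative of $\Phi$ in the first variable at $(0,I)$ is
\[
t\mapsto\big(\langle t,P_{\Lambda_i}\rangle\big)_{i=1}^m
=\big(\langle\pi(t),P_{\Lambda_i}\rangle\big)_{i=1}^m.
\]
The $\Lambda_i$ are primitive, so their spans strictly increase, and
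$P_{\Lambda_1},\dots,P_{\Lambda_m}$ are linearly independent elements
of $\cP$. By Theorem \ref{thm: onto}, the derivative is surjective. The
implicit function theorem provides an open neighborhood $U$ of $I$ in
$G$ and a bounded continuous map $\tau:U\to\cD$ such that $\tau(I)=0$
and $\Phi(\tau(g),g)=0$. The last coordinate of this equation reads
$\tr\tau(g)=0$, so $e^{\tau(g)}\in A$. After shrinking $U$, the claim
shows that $e^{\tau(g)}gy$ is stable for every $g\in U$.

Since $y\in\overline{Ax}$, there is $a\in A$ with $ax\in Uy$. Then
$a^{-1}Uy$ is an open neighborhood of $x$, and each of its points is
carried to a stable lattice by an element of the relatively compact set
$\{e^{\tau(g)}a:g\in U\}\subset A$. Finitely many such neighborhoods
cover $K$, and the theorem follows.
\end{proof}

\begin{thebibliography}{McM05}

\bibitem[Bav97]{Ba}
C. Bavard, \emph{Systole et invariant d'Hermite}, J. Reine Angew. Math.
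\textbf{482} (1997), 93--120.

\bibitem[BS56]{BS}
B. J. Birch and H. P. F. Swinnerton-Dyer, \emph{On the inhomogeneous
minimum of the product of $n$ linear forms}, Mathematika \textbf{3}
(1956), 25--39.

\bibitem[Gra84]{Gr}
D. R. Grayson, \emph{Reduction theory using semistability}, Comment.
Math. Helv. \textbf{59} (1984), 600--634.

\bibitem[HN75]{HN}
G. Harder and M. S. Narasimhan, \emph{On the cohomology groups of
moduli spaces of vector bundles on curves}, Math. Ann. \textbf{212}
(1975), 215--248.

\bibitem[Mah46]{Ma}
K. Mahler, \emph{On lattice points in $n$-dimensional star bodies. I.
Existence theorems}, Proc. Roy. Soc. London Ser. A \textbf{187} (1946),
151--187.

\bibitem[McM05]{Mc}
C. T. McMullen, \emph{Minkowski's conjecture, well-rounded lattices and
topological dimension}, J. Amer. Math. Soc. \textbf{18} (2005),
711--734.

\bibitem[SW16]{SW}
U. Shapira and B. Weiss, \emph{Stable lattices and the diagonal group},
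J. Eur. Math. Soc. \textbf{18} (2016), 1753--1767; arXiv:1609.08481.

\bibitem[Sol19]{So}
O. N. Solan, \emph{Stable and well-rounded lattices in diagonal
orbits}, Israel J. Math. \textbf{234} (2019), 501--519. Preprint
version: \emph{Intersections of diagonal orbits}, arXiv:1612.08765.

\bibitem[Stu76]{St}
U. Stuhler, \emph{Eine Bemerkung zur Reduktionstheorie quadratischer
Formen}, Arch. Math. (Basel) \textbf{27} (1976), 604--610.

\bibitem[Vor08]{Vo}
G. Voronoi, \emph{Nouvelles applications des param\`etres continus \`a
la th\'eorie des formes quadratiques. Premier m\'emoire}, J. Reine
Angew. Math. \textbf{133} (1908), 97--178.

\end{thebibliography}

\end{document}
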